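\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title[Quantile interlacing in the `Many Interacting Worlds' model]{Quantile interlacing for higher energy states in the `Many Interacting Worlds' model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loomis and Sethuraman associated to each eigenstate of the quantum harmonic oscillator a configuration of $N$ `worlds', and proved by Stein's method that its empirical distribution converges to the eigenstate density at rate $\calO(\sqrt{\log N}/N)$ in Wasserstein-$1$ distance. We give a short proof by one-variable calculus. Between consecutive zeros of the density the two Mills ratios are convex, and a telescoping sum then shows that the worlds interlace the quantiles. The argument also gives the bound $(\ell+1)/N$ in Kolmogorov distance for the $\ell$th state. Both rates are optimal.
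\end{abstract}

\maketitle

\section{Introduction}

The `Many Interacting Worlds' (MIW) model of Hall, Deckert and Wiseman \cite{HDW} replaces the wave function of a one dimensional harmonic oscillator by $N\geq 2$ classical particles, or `worlds', at positions $x_1<\cdots<x_N$. Put $x_0=-\infty$, $x_{N+1}=\infty$, and
\[
u_n=\frac{1}{x_{n+1}-x_n}\quad (0\leq n\leq N),\qquad\text{so that } u_0=u_N=0.
\]
In suitable units, a configuration at rest has energy
\[
H=\sum_{n=1}^N x_n^2+\sum_{n=1}^N (u_n-u_{n-1})^2 .
\]
The second sum plays the role of Bohm's quantum potential. Formally, if the worlds are spread according to a density $f$, then $u_n\approx Nf(x_n)$ and $u_n-u_{n-1}\approx f'(x_n)/f(x_n)$.

\subsection{General aims}
A basic test of the model is whether it recovers the stationary states of the oscillator as $N\uparrow\infty$. McKeague and Levin \cite{ML} proved that the empirical distribution of the minimizer of $H$ tends to the Normal law. Chen and Th\`anh \cite{CT}, using zero-bias couplings, showed that the Wasserstein-$1$ distance has exact order $\sqrt{\log N}/N$, and that the Kolmogorov distance is at most $55/N$. Other interworld potentials, leading to the Maxwellian and to radial laws, are treated by Stein's method in \cite{MPS}, \cite{MS}.

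The work closest to this article is that of Loomis and Sethuraman \cite{LS}. For every energy level they construct approximate critical points of $H$, and their main theorem is that the rate $\calO(\sqrt{\log N}/N)$ persists. Their construction is a shooting argument, continued across the zeros of the density. Their convergence proof passes through an intermediate continuous law, and rests on expansions of the solution of a Stein equation near each zero and at infinity. Our aim is to prove the same theorem without these steps.

\subsection{Informal statement of results}
We show the following.
\begin{itemize}
\item[(a)] The sequences of \cite{LS} exist and are unique (Theorem \ref{thm:exist}).
\item[(b)] If $M$ worlds lie between consecutive zeros of the density, and this region is cut into $M$ cells of equal probability, then the $j$th world lies in the $j$th cell (Theorem \ref{thm:interlace}).
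\item[(c)] As a consequence, the gaps vanish (Theorem \ref{thm:gaps}), the empirical distributions converge at rate $\sqrt{\log N}/N$ (Theorem \ref{thm:converge}), and the sequences are stationary in the limit (Theorem \ref{thm:grad}).
\end{itemize}
Statement (b) is the new ingredient. Statements (a) and (c) are the results of \cite{LS}, somewhat sharpened.

\subsection{MIW sequences and higher energy functions}
Fix $\ell\geq0$, and let $p$ be the monic Hermite polynomial of degree $\ell$. We use only that $p''=xp'-\ell p$, and that $p$ has $\ell$ simple real roots $r_1<\cdots<r_\ell$, placed symmetrically about $0$ (cf. \cite[Chapters III and V]{Sz}). The higher energy function of order $\ell$ is the even probability density $f(x)=c\,p(x)^2e^{-x^2/2}$. Away from the roots, let
\begin{equation}\label{eq:eta}
\eta(x)=\frac{f'(x)}{f(x)}=-x+\sum_{i=1}^\ell\frac{2}{x-r_i},\qquad\text{and note that } \eta'(x)\leq-1.
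\end{equation}
An \emph{MIW sequence} is a sequence $x_1<\cdots<x_N$, avoiding the roots, such that
\begin{equation}\label{eq:miw}
u_n-u_{n-1}=\eta(x_n),\qquad 1\leq n\leq N.
\end{equation}
The cases $n=1$ and $n=N$ are the boundary conditions at $\mp\infty$ of \cite{LS}. Since $\eta$ is odd, the reflection $(-x_{N+1-n})_{n=1}^N$ of an MIW sequence is again an MIW sequence.

\subsection{Proof ideas for the main theorems}
The relations \eqref{eq:miw} are the critical point equations of a strictly concave function, which gives existence and uniqueness. This is the device of Stieltjes' electrostatic description of the zeros of classical polynomials \cite[Section 6.7]{Sz}.

For the interlacing, consider on a region $(a,b)$ between zeros the Mills ratios
\begin{equation}\label{eq:AB}
A(x)=\frac1{f(x)}\int_a^xf(t)\,dt,\qquad B(x)=\frac1{f(x)}\int_x^bf(t)\,dt .
\end{equation}
They satisfy $A'+\eta A=1$ and $B'+\eta B=-1$. By \eqref{eq:miw}, the increment of $u_ng(x_n)$ is $g'+\eta g$ with the derivative replaced by a backward difference quotient. When $g$ is convex, the error in this replacement has a sign, and so need not be estimated. We show that $A$ and $B$ are convex, and sum the increments.

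The functions $A$ and $B$ are the usual building blocks of solutions to Stein equations, and the sum is a one-sided form of the summation by parts in \cite[Section 5]{LS}; see also the discrete density approach of \cite{MS}. For the Normal density, the convexity amounts to Gordon's inequality \cite{Go}, and we follow the classical proof of such bounds by differentiation. Related criteria in terms of $f'/f$ are in \cite{Ba}. The monotone function in Lemma \ref{lem:T} is in the spirit of Sonin's method, and the interlacing itself resembles the Chebyshev--Markov--Stieltjes separation theorem; see \cite[Sections 7.31 and 3.41]{Sz}. None of these results is assumed below.

\subsection{Plan of the article}
Section \ref{sec:results} contains the statements and some remarks. The five theorems are proved in order in Sections \ref{sec:exist}--\ref{sec:grad}. The appendix records two computations with $\eta$.

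\section{Results}\label{sec:results}

Let $r_0=-\infty$ and $r_{\ell+1}=\infty$, and let $R_k=(r_k,r_{k+1})$ for $0\leq k\leq\ell$. Denote by $P$ the law with density $f$, by $F$ its distribution function, and put $\pi_k=P(R_k)$. Choose integers $N_0,\dots,N_\ell\geq0$ with sum $N\geq2$.

\begin{theorem}\label{thm:exist}
Exactly one MIW sequence has $N_k$ points in $R_k$ for every $0\leq k\leq \ell$.
\end{theorem}

In particular, this sequence equals its reflection when $N_k=N_{\ell-k}$ for all $k$. From now on $(x_n)_{n=1}^N$ denotes the sequence of Theorem \ref{thm:exist}. Let $n(t)$ be the number of its points in $(-\infty,t]$, and $n_k(t)$ the number in $R_k\cap(-\infty,t]$. Let $F_k$ be the distribution function of $P$ conditioned on $R_k$.

\begin{theorem}\label{thm:interlace}
Let $y_1<\cdots<y_M$, where $M=N_k$, be the points of the sequence in $R_k$. Then
\begin{equation}\label{eq:interlace}
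\frac{j-1}{M}\leq F_k(y_j)\leq\frac jM,\qquad 1\leq j\leq M.
\end{equation}
Consequently,
\begin{equation}\label{eq:count}
|n_k(t)-N_kF_k(t)|\leq1\qquad\text{for all } t\in\R.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:gaps}
Suppose that every $N_k\uparrow\infty$. Then $x_{n(t)+i}\to t$ for each $t\in\R$ and each fixed integer $i$; in particular $x_{n(t)+1}-x_{n(t)}\to0$. Also,
\[
x_1\sim-\sqrt{2\log N_0}\qquad\text{and}\qquad x_N\sim\sqrt{2\log N_\ell}.
\]
\end{theorem}

The empirical distribution $Q$ of the sequence has distribution function $n(t)/N$. Its Wasserstein-$1$ and Kolmogorov distances to $P$ are
\[
d(Q,P)=\int_\R\Big|\frac{n(t)}N-F(t)\Big|\,dt,\qquad d_K(Q,P)=\sup_{t\in\R}\Big|\frac{n(t)}N-F(t)\Big|.
\]
The upper bound on $d(Q,P)$ in the next statement is the main theorem of \cite{LS}.

\begin{theorem}\label{thm:converge}
Let $N_k=\lfloor N\pi_k\rfloor$ for $0\leq k<\ell$, and let $N_\ell=N-\sum_{k<\ell}N_k$. Then
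\[
\frac1{2N}\leq d_K(Q,P)\leq\frac{\ell+1}{N}
\]
for all $N\geq 2$, and for all large $N$,
\[
\frac{\sqrt{\log N}}{6N}\leq d(Q,P)\leq 5(\ell+1)\frac{\sqrt{\log N}}{N}.
\]
\end{theorem}

\begin{theorem}\label{thm:grad}
Suppose that every $N_k\uparrow\infty$, and that $f(t)>0$. Then $\partial_{x_{n(t)}}H$, evaluated on the sequence, tends to $0$.
\end{theorem}

\subsection{Remarks}\mbox{}

1. The Kolmogorov bound and the lower bounds address questions raised in the third remark of \cite[Section 2.1]{LS}. Empty regions, discussed in the second remark there, are allowed in Theorem \ref{thm:exist}. For $\ell=0$, the constant $55$ of \cite{CT} is replaced by $1$.
\vskip .1cm

2. In \cite{LS} the extreme points are stated to have order $\sqrt{\log N}$ whenever all $N_k\uparrow\infty$. By Theorem \ref{thm:gaps}, the upper bound always holds. The lower bound holds precisely when $\log N_0$ and $\log N_\ell$ are comparable to $\log N$, as they are in Theorem \ref{thm:converge}.
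\vskip .1cm

3. The lower bounds in Theorem \ref{thm:converge} use only that $Q$ consists of $N$ atoms of mass $1/N$. So no configuration of $N$ worlds approximates $P$ at a better order. See \cite{XB} for the general theory of such approximations.

\section{Proof of Theorem \ref{thm:exist}: Existence and uniqueness}\label{sec:exist}

Let $\Omega\subset\R^N$ be the set of strictly increasing vectors whose first $N_0$ coordinates lie in $R_0$, whose next $N_1$ coordinates lie in $R_1$, and so on. It is nonempty, open and convex. The function
\[
\Psi(x)=\prod_{n=1}^Nf(x_n)\prod_{n=1}^{N-1}(x_{n+1}-x_n)
\]
is a polynomial times $e^{-|x|^2/2}$. It is positive on $\Omega$, and vanishes on $\partial\Omega$ and at infinity, so it attains a maximum in $\Omega$. Since $\eta'<0$, the function $\log\Psi$ is strictly concave on $\Omega$, and the maximizer is its only critical point. Finally, $\partial_{x_n}\log\Psi=\eta(x_n)+u_{n-1}-u_n$, so the critical points are the solutions of \eqref{eq:miw} in $\Omega$. \qed

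\section{Proof of Theorem \ref{thm:interlace}: Interlacing with the quantiles}\label{sec:interlace}

Write $R_k=(a,b)$, and define $A$, $B$ by \eqref{eq:AB}. Whether or not $a$ is finite, $f(x)\to0$ and $\eta(x)\to\infty$ as $x\downarrow a$.

\subsection{Convexity of the Mills ratios}

\begin{lemma}\label{lem:convex}
The functions $A$ and $B$ are convex on $(a,b)$.
\end{lemma}

\begin{proof}
Let $S=\eta^2-\eta'$, so that $S\geq\eta^2+1$ by \eqref{eq:eta}. Differentiating $A'=1-\eta A$ gives $A''=SA-\eta$, that is,
\[
\frac{fA''}{S}=\int_a^xf(t)\,dt-\frac{f\eta}{S}.
\]
The right side tends to $0$ as $x\downarrow a$, because $|\eta|/S\leq1/2$. Its derivative is
\[
f\cdot\frac{S^2-(\eta^2+\eta')S+\eta S'}{S^2}=f\cdot\frac{2(\eta')^2-\eta\eta''}{S^2},
\]
which is nonnegative by Lemma \ref{lem:T}. Hence $A''\geq0$. As $f$ is even, $x\mapsto B(-x)$ is the function $A$ of the region $(-b,-a)$, and so $B$ is convex too.
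\end{proof}

\subsection{The telescoping sum}
Suppose $M\geq 1$. Let $y_0\leq a$ and $y_{M+1}\geq b$ be the neighbors of $y_1,\dots,y_M$ in $(x_n)_{n=0}^{N+1}$, and let $w_j=1/(y_{j+1}-y_j)\geq0$ for $0\leq j\leq M$. Then \eqref{eq:miw} reads $w_j=w_{j-1}+\eta(y_j)$. For a differentiable convex function $g$ on $(a,b)$, and $2\leq j\leq M$, it follows that
\begin{equation}\label{eq:key}
w_jg(y_j)-w_{j-1}g(y_{j-1})=\frac{g(y_j)-g(y_{j-1})}{y_j-y_{j-1}}+\eta(y_j)g(y_j)\leq(g'+\eta g)(y_j).
\end{equation}
The right side is $1$ for $g=A$, and $-1$ for $g=B$.

To start the sum for $A$, we check that $w_0A(y_1)\leq A'(y_1)$. As $\eta$ decreases on $(a,b)$, we have $\eta(x)\int_a^xf\leq\int_a^x\eta f=f(x)$. Thus $\eta A\leq1$, which gives both $A'\geq0$ and $A(a+)=0$. If $a=-\infty$, then $w_0=0$ and we are done. If $a$ is finite, then $w_0A(y_1)\leq A(y_1)/(y_1-a)\leq A'(y_1)$ by convexity. In both cases,
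\[
w_1A(y_1)\leq (A'+\eta A)(y_1)=1.
\]

Now sum \eqref{eq:key} over the indices $2,\dots,j$ with $g=A$, and over $j+1,\dots,M$ with $g=B$. Since $w_MB(y_M)\geq0$, we obtain
\[
w_jA(y_j)\leq j\qquad\text{and}\qquad w_jB(y_j)\geq M-j .
\]
Therefore $(M-j)A(y_j)\leq w_jA(y_j)B(y_j)\leq jB(y_j)$, or equivalently
\[
F_k(y_j)=\frac{A(y_j)}{A(y_j)+B(y_j)}\leq\frac jM.
\]
Applied to the reflected sequence, this bound says that $1-F_k(y_j)\leq(M+1-j)/M$. This proves \eqref{eq:interlace}.

For \eqref{eq:count}, let $j=n_k(t)$. Either $j=0$ or $t\geq y_j$, so $MF_k(t)\geq j-1$. Either $j=M$ or $t<y_{j+1}$, so $MF_k(t)\leq j+1$. When $M=0$ there is nothing to prove. \qed

\section{Proof of Theorem \ref{thm:gaps}: Gaps and span}\label{sec:gaps}

By \eqref{eq:count}, an interval $(s,s']\subset R_k$ holds at least $N_k(F_k(s')-F_k(s))-2$ points, and this number diverges. So for each $\varepsilon>0$ the numbers of points in $(t-\varepsilon,t)$ and in $(t,t+\varepsilon)$ diverge, which is the first assertion.

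For $0<s<1$, define $z(s)$ by $1-F(z(s))=s$. Since $f$ is a polynomial times $e^{-x^2/2}$,
\begin{equation}\label{eq:tail}
-\log(1-F(t))\sim \frac{t^2}{2}\ \text{ as } t\uparrow\infty,\qquad\text{and so}\qquad z(s)\sim\sqrt{2\log(1/s)}\ \text{ as } s\downarrow0.
\end{equation}
By \eqref{eq:interlace}, $x_{N-1}\leq z(\pi_\ell/N_\ell)\leq x_N$. In particular $x_N\to\infty$, and then \eqref{eq:miw} with $n=N$ gives $x_N-x_{N-1}=-1/\eta(x_N)\to0$. Hence $x_N=z(\pi_\ell/N_\ell)+o(1)\sim\sqrt{2\log N_\ell}$. The statement for $x_1$ follows by reflection. \qed

\section{Proof of Theorem \ref{thm:converge}: Convergence of the empirical distributions}\label{sec:converge}

\subsection{Upper bounds}
The numbers $e_k=N_k-N\pi_k$ sum to zero, and $|e_k|<1$ for $k<\ell$. Since $F=\sum_k\pi_kF_k$,
\[
n(t)-NF(t)=\sum_{k=0}^\ell\big(n_k(t)-N_kF_k(t)\big)+\sum_{k<\ell}e_k\big(F_k(t)-F_\ell(t)\big).
\]
In the first sum, the $k$th term vanishes unless $t\in R_k$. So \eqref{eq:count} gives $d_K(Q,P)\leq(\ell+1)/N$.

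Let $L=2\sqrt{\log N}$, and take $N$ large. All the points lie in $[-L,L]$ by Theorem \ref{thm:gaps}, and $1-F(t)\leq e^{-t^2/3}$ for $t\geq L$ by \eqref{eq:tail}. Therefore
\[
d(Q,P)\leq2L\,d_K(Q,P)+2\int_L^\infty(1-F(t))\,dt\leq4(\ell+1)\frac{\sqrt{\log N}}{N}+\calO(N^{-4/3}).
\]
This completes the proof of the rate stated in \cite{LS}.

\subsection{Lower bounds}
As $F$ is continuous and $n(t)/N$ has jumps of size $1/N$, we have $d_K(Q,P)\geq1/(2N)$.

Since $f$ is eventually decreasing, the decreasing function $z$ is convex on some interval $(0,s_0]$. Let $J=\lfloor Ns_0-1/4\rfloor$ and $z_j=z((j+1/4)/N)$. For $0\leq j<J$, the interval from $z((j+3/4)/N)$ to $z_j$ has length at least $(z_j-z_{j+1})/2$, by convexity. On this interval $NF(t)$ is at least $1/4$ away from every integer, and so from $n(t)$. The intervals are disjoint and $z_J\to z(s_0)$, so \eqref{eq:tail} yields
\[
d(Q,P)\geq\frac{z_0-z_J}{8N}\sim\frac{\sqrt2}{8}\cdot\frac{\sqrt{\log N}}{N}.
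\]
It remains to note that $\sqrt2/8>1/6$. \qed

\section{Proof of Theorem \ref{thm:grad}: Stationarity in the limit}\label{sec:grad}

The computation here is that of \cite[Section 6]{LS}. Let $n=n(t)$. By Theorem \ref{thm:gaps}, the points $x_{n-1},x_n,x_{n+1}$ tend to $t$, and so eventually lie in one region. We have $\partial_{x_n}u_n=u_n^2$ and $\partial_{x_n}u_{n-1}=-u_{n-1}^2$. Differentiating $H$, and then using \eqref{eq:miw} and Taylor's theorem,
\begin{align*}
\tfrac12\partial_{x_n}H&=x_n-u_n^2\big(\eta(x_{n+1})-\eta(x_n)\big)+u_{n-1}^2\big(\eta(x_n)-\eta(x_{n-1})\big)\\
&=x_n-(u_n-u_{n-1})\eta'(x_n)-\tfrac12\big(\eta''(\xi_+)+\eta''(\xi_-)\big)
\end{align*}
for some $\xi_\pm\in[x_{n-1},x_{n+1}]$. Since $u_n-u_{n-1}=\eta(x_n)$, the limit is $t-\eta(t)\eta'(t)-\eta''(t)$, which is zero by Lemma \ref{lem:riccati}. \qed

\appendix

\section{Two properties of higher energy functions}

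The first lemma is the time-independent Schr\"odinger equation, written in terms of $\eta$. Let $E=4\ell+2$.

\begin{lemma}\label{lem:riccati}
Away from the roots, $2\eta'+\eta^2=x^2-E$ and $\eta''+\eta\eta'=x$.
\end{lemma}

\begin{proof}
From $\eta=-x+2p'/p$ we get $2\eta'+\eta^2=x^2-2+4(p''-xp')/p=x^2-E$. The second identity is half the derivative of the first.
\end{proof}

\begin{lemma}\label{lem:T}
Away from the roots, $2(\eta')^2-\eta\eta''\geq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:riccati},
\[
W:=f\cdot\big(2(\eta')^2-\eta\eta''\big)=(x^2-E)f\eta'-xf\eta .
\]
The roots of $f$ are double, so by \eqref{eq:eta} the right side is a polynomial times $e^{-x^2/2}$. Thus $W$ extends to a smooth even function on $\R$ which vanishes at infinity, and it is enough to show that $W'\leq0$ for $x>0$.

Lemma \ref{lem:riccati} gives $(f\eta')'=xf$, and then
\[
W'=f\cdot\big(2x\eta'+x(x^2-E)-\eta-x(\eta^2+\eta')\big)=f\cdot(3x\eta'-\eta)=f\cdot\big(2x\eta'+x^2(\eta/x)'\big).
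\]
By the symmetry of the roots, $\eta/x=-1+\sum_{i=1}^\ell 2/(x^2-r_i^2)$, so $(\eta/x)'\leq0$ for $x>0$. Since also $\eta'<0$, the lemma follows.
\end{proof}

\end{document}
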